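# A short proof of the Gutzwiller trace formula in geometric quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ioos's Gutzwiller trace formula on a compact prequantized symplectic manifold. It covers every compatible almost complex structure and twisting bundle, and gives the full expansion and the explicit leading coefficient. Apart from textbook material, it uses only the spectral gap that defines the quantum spaces. Each contribution to the trace is shown to be a power of $p$, times a phase, times a smooth even function of $h=p^{-1/2}$. The expansion is the Taylor series of that function.

## 1. The theorem

### Setting

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$, with volume form $dx=\omega^n/n!$. Let $L$ be a Hermitian line bundle with a Hermitian connection of curvature $-2\pi i\omega$. Let $c$ be a regular value of $f\in C^\infty(X,\mathbb R)$. **We replace $f$ by $f-c$**, and put $\Sigma=f^{-1}(0)$.

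Define $\xi$ by $\omega(\xi,\cdot)=df$, and let $\varphi_t$ be its flow. The prequantum lift $\varphi_t^L$ is $e^{2\pi itf}$ times parallel transport along the flow. It preserves the connection. Fix a compatible almost complex structure $J_0$, and put $J_t=d\varphi_tJ_0d\varphi_t^{-1}$ and $\gamma_t=\omega(\cdot,J_t\cdot)$.

Let $E$ be a Hermitian bundle with a smooth path of Hermitian connections $\nabla^{E,t}$. Let $\varphi^E_t$ be a smooth family of unitary lifts of $\varphi_t$ carrying $\nabla^{E,0}$ to $\nabla^{E,t}$, with $\varphi^E_0=1$. This is the bundle over $\mathbb R\times X$ of [I1], with its slices identified by parallel transport in $t$.

The renormalized Bochner Laplacian on $L^p\otimes E$, for $\gamma_t$ and $\nabla^{E,t}$, is
$$\Delta_t=\nabla^*\nabla-2\pi np+\Phi_t,\qquad \Phi_t=-\textstyle\sum_\mu R^{E,t}(e_\mu,\bar e_\mu),$$
where $(e_\mu)$ is a unitary frame of type $(1,0)$ for $J_t$. Pullback by the lifted flow conjugates $\Delta_t$ to $\Delta_0$. By [GU] and [MM1, Cor. 1.2], there is a constant $C$ independent of $p$ such that
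$$\operatorname{Spec}\Delta_t\subset[-C,C]\cup[4\pi p-C,\infty).\tag{1}$$
For large $p$, the quantum space $\mathcal H_t$ is the spectral subspace for $[-C,C]$. Let $\mathbf P_t$ be the orthogonal projector onto it. Parallel transport is defined by
$$\mathbf P_t\mathcal T_t=\mathcal T_t,\qquad \mathbf P_t\dot{\mathcal T}_t=0,\qquad \mathcal T_0=\mathbf P_0.\tag{2}$$
It maps $\mathcal H_0$ unitarily onto $\mathcal H_t$ and vanishes on $\mathcal H_0^\perp$. The quantum evolution is $U_t=\varphi_t^*\mathcal T_t$. For $g\in C_c^\infty(\mathbb R)$, set
$$\operatorname{Tr}\hat g(pQ_p)=\int g(t)\operatorname{Tr}U_t\,dt .$$

For trivial $E$ this is the usual functional calculus of the Kostant–Souriau operator $Q_p=\mathbf P_0\big(f+\frac{i}{2\pi p}\nabla_\xi\big)\mathbf P_0$, with $\hat g(\lambda)=\int g(t)e^{-2\pi it\lambda}dt$. Indeed, $\partial_t\varphi_t^*=(\nabla_\xi-2\pi ipf)\varphi_t^*$ and $\mathbf P_0\varphi_t^*\dot{\mathcal T}_t=0$, so $U_t=e^{-2\pi itpQ_p}$ on $\mathcal H_0$.

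### Statement

We make the hypothesis of [I1].

> **(H)** For $t\in\operatorname{supp}g$, the fixed set $F_t$ of $\varphi_t$ is, near $\Sigma$, a submanifold with tangent space $\ker(d\varphi_t-1)$. It is transverse to $\Sigma$, and it meets $\Sigma$ for only finitely many such $t$.

List the connected components of the sets $F_t\cap\Sigma$ as $Y_j$, with times $t_j$ and dimensions $d_j$. On $Y_j$, the lift $\varphi^L_{t_j}$ is a constant $e^{2\pi i\lambda_j}$, and $\lambda_j$ is called the action. Along $Y_j$ we write $M=d\varphi_{t_j}$, and $N$ for the normal bundle of $Y_j$ in $\Sigma$. Normal bundles, lengths and volumes refer to $\gamma_0$.

At a point $x$, let $\Lambda_t\subset T_xX\otimes\mathbb C$ be the $i$-eigenspace of $J_t$. It is Lagrangian, and $i\omega(\bar e,e)>0$ for $0\ne e\in\Lambda_t$. Hence $T_xX\otimes\mathbb C=\Lambda_0\oplus\bar\Lambda_t$. Let $\Pi_t$ and $\Pi'_t=1-\Pi_t$ be the projections onto these two summands. Define $\tau_t:\Lambda_0\to\Lambda_t$ by $\tau_0=1$ and $\dot\tau_t\Lambda_0\subset\bar\Lambda_t$. Put
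$$\kappa_t=\det(\Pi_t\tau_t|_{\Lambda_0})^{1/2},$$
taking the continuous branch with $\kappa_0=1$.

**Theorem 1** (Ioos [I1, Theorems 1.2 and 4.3]). *Assume (H). There are constants $b_{j,r,l}$, depending only on the geometric data near $Y_j$, such that for every $k\ge1$,*
$$\operatorname{Tr}\hat g(pQ_p)=\sum_jp^{(d_j-1)/2}e^{-2\pi ip\lambda_j}\Big(\sum_{r=0}^{k-1}p^{-r}\sum_{l=0}^rb_{j,r,l}\,g^{(l)}(t_j)+O(p^{-k})\Big).\tag{3}$$
*The leading coefficient is*
$$b_{j,0,0}=\int_{Y_j}\operatorname{tr}\big[(\varphi^E_{t_j})^{-1}\big]\,\kappa_{t_j}\,{\det}_N^{-1/2}\big[\operatorname{pr}_N(\Pi_{t_j}-M^{-1}\Pi'_{t_j})(1-M)\big]\,\frac{dv_{Y_j}}{|\xi|}.\tag{4}$$
*The last matrix is symmetric with positive definite real part, and the branch of the root is that of the Gaussian integral.*

*In particular, the components with $t_j=0$ contribute the Weyl term*
$$p^{n-1}g(0)\operatorname{rk}(E)\operatorname{Vol}(\Sigma)+O(p^{n-2}),\qquad \operatorname{Vol}(\Sigma)=\int_\Sigma\frac{dv_\Sigma}{|\xi|}.\tag{5}$$

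**Corollary 2** (compare [I1, Theorem 1.3]). *Let $E$ be the metaplectic correction, that is, a square root of the canonical bundle $\det\Lambda_t^*$ with the induced connection and lift. Let $Y_j$ be a single orbit, with primitive period $T$. Let $M_\perp$ be the linearized Poincaré map induced by $M$ on $T\Sigma/\mathbb R\xi$. Then, with the sign determined by (4),*
$$b_{j,0,0}=T\,\big((-1)^{n-1}\det(1-M_\perp)\big)^{-1/2}.$$

Formula (3) displays the dependence on $g$, which [I1] leaves inside the coefficients. Section 5 compares the two formulations.

### Previous proofs, and what is new

The formula originates with Gutzwiller [G]. For Toeplitz operators on Kähler manifolds, Borthwick, Paul and Uribe [BPU] proved it with the Hermite distributions of Boutet de Monvel and Guillemin. Charles and Le Floch [CL] give a more direct description of the propagator and the smoothed spectral projector. They use the Toeplitz calculus and Lagrangian states, again in the Kähler case. Combescure, Ralston and Robert [CRR] gave a coherent-state proof for Schrödinger operators on $\mathbb R^n$.

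The only earlier proof I know in the generality of Theorem 1 is that of [I1]. It has four layers:

1. the off-diagonal expansion of the generalized Bergman kernel (see [MM2, ILMM]);
2. the Berezin–Toeplitz calculus [ILMM];
3. its extension to pairs of almost complex structures, and an order-by-order approximation of $\mathcal T_t$ in that calculus [I2];
4. termwise integration of the resulting expansion over shrinking neighbourhoods [I1, §4].

**The contribution here is a proof that needs none of these layers.** Section 2 replaces the first three by one resolvent estimate and one linear differential equation. Section 3 replaces the fourth by a change of variables and a one-dimensional Fourier transform. There are no formal series, recursions for coefficients or compositions of kernels, and no stationary phase theorem is invoked. As a by-product, Corollary 2 does not need the hypothesis $[J_0\xi,\xi]=0$ of [I1].

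Several ingredients are borrowed. Rescaling and commutator estimates for the resolvent come from the Bismut–Lebeau method, as used in [DLM, MM2, K]. Comparison with the flat model in Darboux charts appears in [FT]. The transport equation is Kato's [Ka]. Encoding an expansion as smoothness in a scaling parameter is the idea of Connes's tangent groupoid [C]. Transport of Gaussians in the flat model was computed in [KW, I2], and we rederive what we need.

## 2. The kernel of parallel transport

Fix a compact interval $I$ containing $0$ and $\operatorname{supp}g$ in its interior. Choose Darboux coordinates centred at a given point of $X$. By the Poincaré lemma there are unitary frames in which
$$\nabla^L=d-\pi i\,\omega(x,dx),\qquad \nabla^{E,t}=d+\Gamma_t .$$
Let $\chi$ be a smooth cutoff supported in $|x|<\varepsilon$, with $0\le\chi\le1$ and $\chi=1$ for $|x|\le\varepsilon/2$. Let $\mathcal S$ be the space of matrix-valued Schwartz functions on $\mathbb R^{2n}$. Operators act on matrix-valued functions column by column.

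**Proposition 3.** *For small $\varepsilon$ and $h_0$ there is a smooth map $(h,t,x)\mapsto\psi(h,t,x,\cdot)\in\mathcal S$, defined for $|h|<h_0$, $t\in I$ and $|x|<\varepsilon/4$, with two properties. First,*
$$\psi(-h,t,x,-Z)=\psi(h,t,x,Z).\tag{6}$$
*Second, for $h=p^{-1/2}$, uniformly in $t$, $x$ and $x'\in X$,*
$$\mathcal T_t(x',x)=p^n\chi(x')\,e^{\pi ip\,\omega(x,x')}\,\psi\Big(h,t,x,\frac{x'-x}h\Big)+O(p^{-\infty}).\tag{7}$$

The function $\psi$ will be the exact solution of (2) for a rescaled operator on $\mathbb R^{2n}$.

### Step 1. Rescaling

Put
$$(\sigma_xu)(x')=e^{\pi ip\,\omega(x,x')}u\big((x'-x)/h\big),\qquad D_e=\partial_e-\pi i\,\omega(Z,e).$$
Write $D_\mu$ for the coordinate directions. The commutators $[D_e,D_{e'}]=-2\pi i\,\omega(e,e')$ are constants. We have $h\nabla_\mu\sigma_x=\sigma_x(D_\mu+h\Gamma_\mu)$. Since the volume form is Lebesgue measure, it follows that $h^2\Delta_t\sigma_x=\sigma_xH$, where
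$$H=H_{h,t,x}=-\sum_{\mu,\nu}(D_\mu+h\Gamma_\mu)\gamma^{\mu\nu}(D_\nu+h\Gamma_\nu)-2\pi n+h^2\Phi .\tag{8}$$
The coefficients are evaluated at time $t$ and at the point $x'=x+hZ$.

To define $H$ on all of $\mathbb R^{2n}$, evaluate them instead at $\chi(x'/2)x'$. This changes nothing for $|x'|<\varepsilon$. In (8) we now let $h$ be a real parameter of either sign. Then $H$ is formally self-adjoint, and $\gamma,\Gamma,\Phi$ are uniformly bounded with all their derivatives in $(t,Z)$. The reflection $Z\mapsto-Z$ conjugates $H_{h,t,x}$ to $H_{-h,t,x}$.

At $h=0$ we get the Landau Hamiltonian
$$H_{0,t,x}=2\sum_\mu D_{\bar e_\mu}^*D_{\bar e_\mu},\qquad [D_{\bar e_\mu},D_{\bar e_\nu}^*]=2\pi\delta_{\mu\nu},\tag{9}$$
where $(e_\mu)$ is a unitary basis of $\Lambda_t$ at $x$. Its spectrum is $\{0,4\pi,8\pi,\dots\}$. Its kernel is the Bargmann space, consisting of the $J_t$-holomorphic multiples of $e^{-\pi\gamma_t(Z,Z)/2}$ that lie in $L^2$.

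### Step 2. The resolvent

For $m\ge0$ let $W^m=\{u:D^\alpha u\in L^2\text{ for }|\alpha|\le m\}$, and let $W^{-m}$ be its dual. For $m\in\mathbb Z$ and $k\ge0$, define Banach and Fréchet spaces
$$W^m_k=\{u:Z^\alpha u\in W^{m+|\alpha|}\text{ for }|\alpha|\le k\},\qquad W^m_\infty=\bigcap_kW^m_k .$$
The Leibniz rule and Sobolev embedding give the following facts.

- A polynomial of degree $l$ in $D$, whose coefficients are bounded with all derivatives, maps $W^m_k$ boundedly to $W^{m-l}_k$. Commuting it with $Z_\mu$ lowers its degree, and commuting it with $D_\mu$ does not raise its degree.
- We have $\bigcap_mW^m_\infty=\mathcal S$, and the Dirac mass $\delta$ at $0$ lies in $W_\infty^{-n-1}$.
- On $|Z|\ge1$, the elements of a bounded subset of $W^m_\infty$ are smooth, and decrease rapidly and uniformly with all derivatives.

**Lemma 4.** *Let $\varepsilon$ and $h_0$ be small, and let $|z|=2\pi$. For all $m,k$, the map $z-H:W_k^{m+2}\to W_k^m$ has an inverse $R$, bounded uniformly in $(z,h,t,x)$.*

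*Proof.* By (9), $z-H_{0,t,0}:W^1\to W^{-1}$ is invertible, uniformly in $(z,t)$. By (8), $H-H_{0,t,0}$ has norm $O(\varepsilon+|h|)$ between these spaces. A Neumann series settles the case $m=-1$, $k=0$.

For $Y=D_\mu$ or $Y=iZ_\mu$, we use the identity
$$YRv=R\big(Yv+[Y,H]Rv\big).\tag{10}$$
It is valid when $z-H:W^{m+2}\to W^m$ is invertible and $v,Yv\in W^m$. To see this, first write it for the difference quotient $(e^{sY}-1)/s$. Conjugation by $e^{sY}$ translates the coefficients of $H$ by $O(s)$ and adds constants $O(s)$ to the $D_\nu$. So the right side stays bounded in $W^{m+2}$ as $s\to0$. Thus $YRv\in W^{m+2}$, and (10) follows on applying $z-H$.

With $Y=D_\mu$, induction on $m$ gives the lemma for $k=0$ and all $m\ge-1$. Duality gives it for $k=0$ and all $m$.

Now induct on $k$, with $Y=iZ_\mu$. If $v\in W^m_{k+1}$, then $Yv$ and $[Y,H]Rv$ lie in $W_k^{m+1}$. Hence $YRv\in W_k^{m+3}$, which means $Rv\in W^{m+2}_{k+1}$. All bounds are uniform. ∎

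### Step 3. Smoothness in the parameters

Call a family $A_b$ of continuous linear maps between Fréchet spaces *smooth* if $b\mapsto A_bu$ is smooth for every $u$. Here $b$ is a finite-dimensional parameter. By Banach–Steinhaus, such a family and its derivatives are locally equicontinuous. Hence the Leibniz rule holds, and products of smooth families are smooth. The next fact is standard (compare [Ha]).

**Lemma 5.** *If $A_b$ is smooth and invertible, and the inverses are locally equicontinuous, then $A_b^{-1}$ is smooth.*

*Proof.* The identity $A_{b'}^{-1}-A_b^{-1}=-A_{b'}^{-1}(A_{b'}-A_b)A_b^{-1}$ shows that $A_b^{-1}v$ is continuous in $b$. It then shows that its partial derivatives exist and equal $-A_b^{-1}(\partial A_b)A_b^{-1}v$. Iterate. ∎

Differentiating the coefficients of $H$ in $(h,t,x)$ produces at worst polynomial factors in $Z$, and these act continuously on $W^m_\infty$. So $H:W_\infty^{m+2}\to W_\infty^m$ is smooth, including at $h=0$. By Lemmas 4 and 5, $R:W^m_\infty\to W^{m+2}_\infty$ is smooth in $(z,h,t,x)$.

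The spectral projector of $H$ for the disc $|z|<2\pi$ is
$$P=\frac1{2\pi i}\oint R\,dz=\frac1{2\pi i}\oint z^lR^{l+1}dz\qquad(l\ge0).$$
The second equality is integration by parts, using $\partial_zR=-R^2$. Since $l$ is arbitrary, $P:W^m_\infty\to\mathcal S$ is a smooth family for every $m$.

### Step 4. Transport in the model

Define $\psi$ by Kato's equation, where the dot denotes $\partial_t$:
$$\dot\psi=\dot P\psi,\qquad \psi|_{t=0}=P|_{t=0}\,\delta .\tag{11}$$
Derivatives of $H$ in $t$ produce no powers of $Z$. So $t\mapsto P$ is smooth in the operator norm of each Banach space $W^m_k$, with bounds uniform in $(h,x)$. By the theory of linear differential equations and Gronwall's inequality, the maps
$$C^\infty(I,\mathcal S)\to C^\infty(I,\mathcal S)\times\mathcal S,\qquad u\mapsto(\dot u-\dot Pu,\ u(0))$$
are invertible, with equicontinuous inverses. They form a smooth family in $(h,x)$. Lemma 5 therefore shows that $\psi$ is smooth with values in $\mathcal S$. Uniqueness and the reflection symmetry of $H$ give (6).

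Differentiating $P^2=P$ gives $P\dot PP=0$. Consequently $u=(1-P)\psi$ solves $\dot u=-P\dot Pu$ with $u(0)=0$, and so $u=0$. Thus
$$P\psi=\psi,\qquad P\dot\psi=0.\tag{12}$$
Conversely, (12) implies the differential equation in (11).

### Step 5. Return to $X$

Set $h=p^{-1/2}$ again. All remaining errors are $O(p^{-\infty})$, so crude estimates suffice. In local frames, the principal part of $\Delta_t$ is independent of $p$, and its other coefficients are polynomials in $p$. The ordinary elliptic estimate therefore gives, in $L^2$ norms and uniformly for $t\in I$,
$$\sum_{l\le2m}\|\nabla^ls\|\le C_mp^{C_m}\sum_{l\le m}\|\Delta_t^ls\| .\tag{13}$$
By (1), $\mathbf R=(z-h^2\Delta_t)^{-1}$ is uniformly bounded on $L^2$ for $|z|=2\pi$, and $\mathbf P_t=\frac1{2\pi i}\oint\mathbf R\,dz$. Differentiating in $t$ and using (13) shows that $\dot{\mathbf P}_t$ has norm at most a power of $p$. The same holds for $\dot{\mathcal T}_t=\dot{\mathbf P}_t\mathcal T_t$.

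Write $s\equiv0$ if $\|\Delta_t^ls\|=O(p^{-\infty})$ for every $l$, uniformly in the parameters. This property is preserved by $\mathbf R$. For $s\in\mathcal H_t$ it follows from the case $l=0$. By (13) and Sobolev embedding, it implies $\sup|s|=O(p^{-\infty})$.

Put $\iota u=\chi\,\sigma_xu$. For $v$ in a bounded subset of $W^m_\infty$, we have
$$(z-h^2\Delta_t)\,\iota Rv-\iota v=-h^2[\Delta_t,\chi]\,\sigma_xRv\equiv0,$$
because the commutator involves $Rv$ only where $|Z|\ge\varepsilon/(4h)$. Applying $\mathbf R$ and integrating in $z$ gives
$$\iota Pv\equiv\mathbf P_t\,\iota v .$$

Take $v=\psi$, $\dot\psi$ and $\delta$ in turn, and put $s_t=\iota\psi$. By (11), (12) and $\iota\delta=p^{-n}\delta_x$,
$$\mathbf P_ts_t\equiv s_t,\qquad \mathbf P_t\dot s_t\equiv0,\qquad s_0\equiv p^{-n}\mathbf P_0\delta_x .$$
By (2), therefore,
$$\partial_t(\mathcal T_t^*s_t)=\mathcal T_t^*\mathbf P_t\dot s_t+\dot{\mathcal T}_t^*(s_t-\mathbf P_ts_t)=O(p^{-\infty})\quad\text{in }L^2 .$$
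Integrate from $0$ to $t$ and apply $\mathcal T_t$. We get $\mathbf P_ts_t-p^{-n}\mathcal T_t\delta_x=O(p^{-\infty})$ in $L^2$. This difference lies in $\mathcal H_t$, so it is $\equiv0$. Hence $\mathcal T_t\delta_x\equiv p^ns_t$, which gives (7). ∎

## 3. The trace expansion

Let $\varphi_{t,p}$ be the lift of $\varphi_t$ to $L^p\otimes E$. Then
$$\operatorname{Tr}\hat g(pQ_p)=\iint g(t)\operatorname{tr}\big[\varphi_{t,p}^{-1}\mathcal T_t(\varphi_tx,x)\big]\,dt\,dx .$$
We insert a finite partition of unity near $\operatorname{supp}g\times X$. Each member $\rho$ is supported in a small neighbourhood of a point $(t_0,x_0)\in\operatorname{supp}g\times X$. We choose this neighbourhood to avoid those sets $\{t_j\}\times Y_j$ that do not contain $(t_0,x_0)$.

If $\varphi_{t_0}x_0\ne x_0$, the contribution is $O(p^{-\infty})$ by (7). So assume $\varphi_{t_0}x_0=x_0$, and work in the chart centred at $x_0$.

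### The phase

Write $x'=\varphi_tx$, $v=x'-x$ and $\varphi^L_t=e^{2\pi i\theta(t,x)}$. By (7), the contribution is, up to $O(p^{-\infty})$,
$$p^n\iint e^{-2\pi ipS}\,\rho\,g\,\operatorname{tr}\big[(\varphi_t^E)^{-1}\psi(h,t,x,v/h)\big]\,dt\,dx,\qquad S=\theta-\tfrac12\omega(x,x').\tag{14}$$
The definition of $\varphi_t^L$ determines $\partial_t\theta$, and the fact that it preserves the connection determines $d_x\theta$. Together they give
$$d\theta=f\,dt+\tfrac12\omega(x',dx')-\tfrac12\omega(x,dx).$$
Hence the real phase $S$ satisfies
$$dS=f\,dt+\tfrac12\,\omega(v,\,dx+dx').\tag{15}$$

If $f(x_0)\neq0$, then $\partial_tS\ne0$ near $(t_0,x_0)$. Each integration by parts in $t$ gains $h^2$ from the phase and loses at most $h^{-1}$ from the amplitude. The contribution is again $O(p^{-\infty})$.

### Near a periodic point

There remains the case $t_0=t_j$ and $x_0\in Y_j$. Put $d=d_j$ and $F=F_{t_j}$. By transversality there are local coordinates
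$$(y,u,w)\in\mathbb R^d\times\mathbb R\times\mathbb R^{2n-d-1}\quad\text{with}\quad u=f,\quad F=\{w=0\}.$$
Put $s=t-t_j$ and $\zeta=(s,w)\in\mathbb R^{2n-d}$.

The map $v$ vanishes on $\{\zeta=0\}$. Its derivative in $\zeta$ there is $(s,w)\mapsto s\xi+(M-1)w$, and this is injective. Indeed, the image of $M-1$ is $\omega$-orthogonal to $\ker(M-1)=TF$, whereas $\omega(\xi,\cdot)=df$ is nonzero on $TF$. So $s\xi+(M-1)w=0$ forces $s=0$, and then $w=0$ by (H).

Next, by (15), the differential of $S-su$ vanishes on $\{\zeta=0\}$. Its value there is $\lambda_j$, after adding an integer to $\theta$. Taylor's formula with integral remainder now gives
$$v=A(y,u,\zeta)\,\zeta,\qquad S=\lambda_j+su+q(y,u,\zeta)[\zeta,\zeta].$$
Here $A$ is a smooth matrix, injective on a small enough neighbourhood, and $q$ is a smooth real quadratic form.

Let $\Psi(h,y,u,\zeta;Z)$ be $\rho\,g\operatorname{tr}[(\varphi^E_t)^{-1}\psi(h,t,x,Z)]$ times the Jacobian of the coordinates. Replacing $\zeta$ by $h\zeta$ turns (14) exactly into
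$$h^{-d}e^{-2\pi ip\lambda_j}\int e^{-2\pi isu/h}\,a(h,y,u,\zeta)\,d\zeta\,du\,dy,\tag{16}$$
where
$$a(h,y,u,\zeta)=e^{-2\pi i\,q(y,u,h\zeta)[\zeta,\zeta]}\ \Psi\big(h,y,u,h\zeta;\ A(y,u,h\zeta)\zeta\big).$$

This function is smooth, including at $h=0$, and has compact support in $(y,u)$. On its support, $|A\zeta|$ is bounded below by a positive multiple of $|\zeta|$. Differentiation produces only polynomial factors in $\zeta$, and $\Psi$ is Schwartz in $Z$. So $a$ and all its derivatives decrease rapidly in $\zeta$, uniformly for $h$ near $0$.

Let $\hat a(h,y,u,\eta,w)=\int e^{-2\pi is\eta}a\,ds$. It has the same properties, with $(\eta,w)$ in place of $\zeta$. Substituting $u=h\eta$ turns (16) into
$$h^{1-d}e^{-2\pi ip\lambda_j}B(h),\qquad B(h)=\int\hat a(h,y,h\eta,\eta,w)\,d\eta\,dw\,dy .\tag{17}$$

**The function $B$ is smooth and even.** Smoothness follows by differentiation under the integral. By (6), we have $a(-h,y,u,-\zeta)=a(h,y,u,\zeta)$, so the substitution $(\eta,w)\mapsto(-\eta,-w)$ gives $B(-h)=B(h)$. Taylor's formula thus expands $B$ in powers of $h^2=1/p$. Also $h^{1-d}=p^{(d-1)/2}$.

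The Taylor coefficients are linear in $g$. If $g=(t-t_j)^l\tilde g$, then $a=h^ls^l\tilde a$, and $l$ integrations by parts in $u$ in (16) give $B=O(h^{2l})$. So the coefficient of $p^{-r}$ involves only $g(t_j),\dots,g^{(r)}(t_j)$. Summing over the partition proves (3).

The charts used can be taken inside any neighbourhood of $Y_j$. Since $Y_j$ is invariant under the flow, the data near $Y_j$ at time $t\in I$ are determined by the initial data and the lifted flow near $Y_j$. This proves the locality statement.

Finally, Fourier inversion in (17) gives
$$B(0)=\int a\big(0,y,0,(0,w)\big)\,dw\,dy .\tag{18}$$

## 4. The leading coefficient

What remains is linear algebra. We drop the subscript $t$ where possible. Since $\Lambda_0$ and $\bar\Lambda_t$ are Lagrangian,
$$\omega(e,\Pi e')=\omega(\Pi'e,e')\quad\text{for all }e,e'.\tag{19}$$

**Lemma 6.** *We have $\psi(0,t,x,Z)=\kappa_tG_t(Z)\,\mathrm{Id}$, where $G_t(Z)=e^{-\pi i\,\omega(Z,\Pi_tZ)}$.*

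*Proof.* Write a real vector $Z\ne0$ as $e+\bar e'$, with $e\in\Lambda_0$ and $e'\in\Lambda_t$. Expanding $\omega(\bar e',e')=\omega(Z-e,Z-\bar e)$ gives
$$2\operatorname{Re}\big(i\omega(Z,\Pi Z)\big)=i\omega(\bar e,e)+i\omega(\bar e',e')>0.\tag{20}$$
So $G$ is a Schwartz function. By (19), $D_eG=-2\pi i\,\omega(Z,\Pi e)G$ for every vector $e$. This vanishes for $e\in\bar\Lambda_t$, so $PG=G$ by (9). At $t=0$ we have $G_0=e^{-\pi|Z|^2/2}=P\delta$, by the mean value property of holomorphic functions.

Take a basis $(e_\mu)$ of $\Lambda_0$, and write $\dot\Pi Z=\sum\ell_\mu(Z)e_\mu$. The vectors $e'_\mu=\tau(\Pi\tau)^{-1}e_\mu\in\Lambda_t$ satisfy $\Pi e'_\mu=e_\mu$. Therefore
$$\sum_\mu D_{e'_\mu}(\ell_\mu G)=\sum_\mu\ell_\mu(e'_\mu)\,G+2\dot G .$$
Since $\Pi\dot\tau=0$, we have $\sum\ell_\mu(e_\mu')=\operatorname{tr}\big(\dot\Pi\tau(\Pi\tau)^{-1}\big)=2\dot\kappa/\kappa$. Also $PD_{e'_\mu}=-(D_{\bar e'_\mu}P)^*=0$. Hence $P\,\partial_t(\kappa G)=0$. So $\kappa G$ satisfies (12) with the correct initial value. ∎

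### Proof of (4) and (5)

At a point of $Y_j$, regard $w$ as a tangent vector to $\Sigma$. By (15), the second derivative of $S$ in the direction $(s,w)=(0,w)$ is
$$2q[w,w]=\tfrac12\omega\big((M-1)w,(M+1)w\big)=\omega\big((M-1)w,w\big).$$
By Lemma 6, the integrand of (18) is therefore the Jacobian times
$$\rho\,g(t_j)\operatorname{tr}\big[(\varphi^E_{t_j})^{-1}\big]\,\kappa_{t_j}\,e^{-\pi\beta(w,w)},$$
where
$$\beta(w,w')=i\omega\big((M-1)w,\ \Xi w'\big),\qquad \Xi=1+\Pi(M-1)=\Pi M+\Pi'.\tag{21}$$

The form $\beta$ is symmetric. Indeed, with $v=(M-1)w$ and $v'=(M-1)w'$, (19) gives
$$\beta(w,w')-\beta(w',w)=i\big[\omega(v,w')+\omega(w,v')+\omega(v,v')\big]=i\big[\omega(Mw,Mw')-\omega(w,w')\big]=0.$$
It vanishes when either argument lies in $TF$. So we may project $w$ along $TY_j$ and integrate over $N$. Since $|df|=|\xi|$, the measure in (18), with its Jacobian, becomes $dv_N\,dv_{Y_j}/|\xi|$. By (20), $\operatorname{Re}\beta$ is positive definite on $N$, and
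$$\int_Ne^{-\pi\beta(w,w)}dv_N={\det}_N^{-1/2}\beta .$$

It remains to write $\beta$ as a matrix. We have $\gamma_0(e,\cdot)=-i\omega(e,\cdot)$ for $e\in\Lambda_0$, with the opposite sign for $e\in\bar\Lambda_0$. Also $M^{-1}\bar\Lambda_{t_j}=\bar\Lambda_0$. So (19) gives
$$\beta(w,w')=i\omega\big((M^{-1}\Pi'+\Pi)v,\,w'\big)=\gamma_0\big((\Pi-M^{-1}\Pi')(1-M)w,\,w'\big).$$
Summing over the partition gives (4).

For $t_j=0$, the $Y_j$ are the components of $\Sigma$, and $N=0$, $\kappa_0=1$, $\varphi_0^E=1$. This gives (5) and completes the proof of Theorem 1. ∎

### Proof of Corollary 2

If $d_j=1$, then $TF$ is a plane containing $\xi$, on which $\omega(\xi,\cdot)\neq0$. So it is symplectic. Its symplectic complement $V\subset T\Sigma$ is $M$-invariant, and $M|_V$ is conjugate to $M_\perp$.

The space $N=\{\xi,J_0\xi\}^\perp$ is $J_0$-invariant, so it has an orthonormal symplectic basis. Projecting along $\xi$ gives a symplectic basis of $V$, and does not change the matrix of $\beta$. Since $\Xi$ is the identity on $TF$, (21) gives
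$${\det}_N\beta=i^{2n-2}\det(1-M_\perp)\det\Xi .$$
Now $\Xi$ equals $\Pi M$ on $\Lambda_0$ and induces the identity modulo $\Lambda_0$. Hence
$$\det\Xi=\det(\Pi M|_{\Lambda_0})=\kappa^2\det(\tau^{-1}M|_{\Lambda_0}).$$
So, for any $E$, the function integrated against $dv_{Y_j}/|\xi|$ in (4) has square
$$\frac{\big(\operatorname{tr}[(\varphi^E_{t_j})^{-1}]\big)^2}{\det(\tau^{-1}M|_{\Lambda_0})}\cdot\frac{(-1)^{n-1}}{\det(1-M_\perp)} .\tag{22}$$

The connection on $\Lambda_t$ used in [I1] is the projection of the vertical Levi-Civita connection. In the $t$ direction, the latter is $\partial_t+\frac12\gamma_t^{-1}\dot\gamma_t=\partial_t-\frac12J_t\dot J_t$. The last term exchanges $\Lambda_t$ and $\bar\Lambda_t$, so it disappears on projection. Parallel transport in $t$ is thus our $\tau_t$.

Consequently, the inverse of the lifted flow acts on the canonical bundle by $\det(\tau^{-1}M|_{\Lambda_0})$. For the metaplectic correction, the first factor of (22) is therefore $1$. The second factor is constant along the orbit, because the maps $M_\perp$ at different points are conjugate. A continuous function on $Y_j$ with constant square is constant, and $\int_{Y_j}dv_{Y_j}/|\xi|=T$. ∎

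## 5. Comparison with the formulation in [I1]

**Notation.** Our $\Pi_t$ and $\Pi'_t$ are written $\Pi_0^t$ and $\overline\Pi{}^0_t$ in [I1]. Our $(\varphi^E_t)^{-1}$ is written $\varphi_t^{E,-1}\tau_t^E$. By (19), $\Pi'_t:\bar\Lambda_0\to\bar\Lambda_t$ is the transpose of $\Pi_t:\Lambda_t\to\Lambda_0$. The transport $\tau_t^{K_X}$ in the canonical bundle is the inverse transpose of $\det\tau_t$. Hence
$$\kappa_t=\big(\det(\overline\Pi{}^0_t)^{-1}\tau_t^{K_X}\big)^{-1/2},$$
and (4) is exactly the coefficient in [I1, Theorem 4.3].

**Dependence on $g$.** In [I1], the coefficient of $p^{-r}$ is written $g(t_j)b_{j,r}$. Formula (3) has this form for $r=0$. It has this form for all $r$ if $g$ is constant near $t_j$, or if $g(t_j)\ne0$ and $b_{j,r}$ is allowed to depend on $g$. In general, derivatives of $g$ occur.

**The Weyl term.** Formula (5) is the contribution of $t=0$. By (3), it describes the whole trace when every other component has $d_j\le2n-3$. This holds, for example, when $g$ is supported near $0$.

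Neither qualification can simply be dropped. Take $X=\mathbb{CP}^2$, $L=\mathcal O(1)$ and $f=|z_1|^2/|z|^2-c$, with $0<c<1$. The eigenvalues of $pQ_p$ are $k-pc$ for $0\le k\le p$, with multiplicities $p-k+1$. Poisson summation gives
$$\operatorname{Tr}\hat g(pQ_p)=\sum_{m\in\mathbb Z}e^{2\pi impc}\Big(\big(p(1-c)+1\big)g(m)-\frac{g'(m)}{2\pi i}\Big)+O(p^{-\infty}).$$
So $g'$ occurs, and nonzero periods can contribute at the order of the Weyl term.

**The square root.** Theorem 1.3 of [I1] is written with $|\det(1-M_\perp)|^{1/2}$, "for a natural choice of square root". Corollary 2 agrees with it when the determinant is positive. When the determinant is negative there is a further factor $\pm i$, in agreement with [I2, Theorem 1.2], which has no absolute value.
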